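\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[alwaysadjust]{paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tbvol}{tbvol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\st}{st}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
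\def\Sym{\mathfrak{S}}
\def\eps{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Tropical Valuations and a Tropical Hadwiger Theorem]{Tropical Valuations\\ and a Tropical Hadwiger Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14T15, 52B45, 52A22, 52A38}

\begin{abstract}
We classify the continuous translation invariant valuations on compact tropically convex subsets of $\R^d$.
They form a space of dimension $\binom{2d}{d}$ with an explicit basis.
This yields tropical versions of Hadwiger's theorem, McMullen's conjecture, the kinematic formula, and the hard Lefschetz theorem.
We also characterize the tropical volumes of Loho and Schymura by their basic properties.
\end{abstract}

\maketitle

\section{Introduction}

Tropical convexity is the convex geometry of the $(\max,+)$-semiring.
Its combinatorial side is well developed~\cite{DS}, while its metric side consists so far of several competing proposals.
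Gaubert \& MacCaig~\cite{GM} studied the Euclidean volume of tropical polytopes and of their outer parallel bodies.
Depersin, Gaubert \& Joswig~\cite{DGJ} defined volumes through tropical determinants.
Loho \& Schymura~\cite{LS} derived the tropical $b$-volume and the tropical barycentric volume from lattice point counting, and they began a search for tropical intrinsic volumes.

Each of these functionals is justified by a list of properties that it shares with the classical volume.
We address the converse problem, which is to find \emph{all} functionals with such properties.

In classical convexity this is the subject of valuation theory (see~\cite[Ch.~6]{Schneider}).
A \emph{valuation} is a function $\varphi$ on convex bodies such that
\begin{equation}\label{eq:valuation}
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\end{equation}
whenever $K\cup L$ is convex.
Hadwiger~\cite{Hadwiger} proved that the continuous rigid motion invariant valuations are spanned by the $d+1$ intrinsic volumes.
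Without rotations the space is infinite-dimensional for $d\geq2$.
McMullen's conjecture, proved by Alesker~\cite{Alesker01}, states that the valuations $K\mapsto\vol(K-L)$ span a dense subspace of it.

We settle the corresponding problems for \emph{tropical convex bodies}, that is, non-empty compact tropically convex subsets of $\R^d$.
Let $\Val_k$ be the space of continuous translation invariant valuations on these sets that are homogeneous of degree~$k$.
Our main result, Theorem~\ref{thm:main}, shows that every continuous translation invariant valuation lies in $\Val_0\oplus\dots\oplus\Val_d$, and that
\[
\Val_k\;\cong\;\big(\textstyle\bigwedge^k\C^d\otimes\bigwedge^k\C^d\big)^*.
\]
Thus the whole space has dimension $\sum_k\binom dk^2=\binom{2d}d$.
Moreover, each of its elements is a \emph{finite} linear combination of valuations $K\mapsto\vol(K-L)$.
The theorem also covers valuations that change by an exponential factor under translations, as the tropical $b$-volume does.
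The proof has four steps:
\begin{enumerate}[i)]
\item In Section~\ref{sec:tensor}, we attach a \emph{volume tensor} $\Phi(K)$ to each tropical convex body. Its $\binom{2d}d$ coordinates are independent continuous valuations.
\item In Section~\ref{sec:kinematic}, we prove that $\vol(K-L)$ is a bilinear function of $\Phi(K)$ and~$\Phi(L)$.
\item In Sections~\ref{sec:negligible} and~\ref{sec:rounding}, we show that rounding a polytrope to a fine alcoved triangulation barely changes the value of a continuous valuation. The difficulty is that the rounded set need not be tropically convex.
\item In Section~\ref{sec:main}, we average over the position of the triangulation. This approximates the valuation by combinations of those in step~ii).
\end{enumerate}

The role of rigid motions is played by the automorphisms of tropical projective space, namely translations and permutations of the $d+1$ homogeneous coordinates.
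Theorem~\ref{thm:hadwiger} states that the continuous valuations invariant under these maps are spanned by $d+1$ \emph{tropical intrinsic volumes} $V_0,\dots,V_d$.
Here $V_k(K)$ is the total volume of the $k$-dimensional coordinate projections of~$K$, taken in homogeneous coordinates.
Monotonicity may replace continuity, and then the valuation only has to be given on tropical polytopes.
For the unit ball $B$ of Hilbert's projective metric we obtain the Steiner formula
\[
\vol(K+tB)=\sum_{k=0}^d V_k(K)\,t^{d-k}.
\]
Its left hand side was bounded from above and below in~\cite{GM}.
Section~\ref{sec:intrinsic} also contains a principal kinematic formula and an analog of Alesker's hard Lefschetz theorem~\cite{Alesker03}.
Continuous valuations without any invariance are treated in Theorem~\ref{thm:density}.

The closest earlier result that we know is Leinster's Hadwiger theorem for $\ell_1$-convex sets~\cite{Leinster}.
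There too the invariant valuations are sums of volumes of coordinate projections, as they are for boxes~\cite[Ch.~4]{KR}.
It concerns a different class of sets and a different group, and it assumes invariance under all isometries.
Classical lattice polytopes were treated by Betke \& Kneser~\cite{BK}, and volume polynomials of polytropes were computed in~\cite{BEZ}.
We are not aware of an earlier classification of valuations in tropical convexity.
Step~ii) resembles Betke's formula for mixed volumes~\cite{Betke}, and averaging over shifted grids is familiar from the deformation theorem of Federer \& Fleming~\cite{FF}.

In the final Section~\ref{sec:volume}, we return to the two volumes of~\cite{LS} and prove that each is determined, up to normalization, by its basic properties.

\section{Tropical convex bodies and valuations}

This section sets up the notation and collects elementary facts on the alcoved triangulation and on valuations.
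Throughout, $d\geq1$, and all points have finite coordinates.

\subsection{Tropical convex bodies}

Let $[d]=\{1,\dots,d\}$ and $N=[d]\cup\{0\}$.
We identify $\R^N/\R\one$ with $\R^d$ by choosing representatives with $x_0=0$.
For $S\subseteq N$, we write $e_S=\sum_{i\in S}e_i$, so that $e_N=0$ in $\R^d$.
The symmetric group $\Sym_N$ acts linearly on $\R^d$ by permuting $e_0,\dots,e_d$.

A set $X\subseteq\R^d$ is \emph{tropically convex} if its preimage $\widehat X\subseteq\R^N$ is closed under the coordinatewise maximum~$\oplus$.
Equivalently, $x\oplus(y-t\one)\in X$ for all $x,y\in X$ and $t\geq0$, now computing in $\R^d$.
Such sets are connected.
A \emph{tropical polytope} is the tropical convex hull $\tconv(Y)$ of a non-empty finite set~$Y$.
A \emph{polytrope} is a classical polytope defined by inequalities of the form $x_i-x_j\leq c$; it is a tropical polytope~\cite{DS,JK}.
We write $\cK^d$ for the family of tropical convex bodies and $\cP^d$ for that of tropical polytopes.
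The expressions $K\pm L$ and $\lambda K$ always have their classical meaning.

Distances are measured in the Hilbert norm $\|x\|=\max_{i\in N}x_i-\min_{i\in N}x_i$, whose unit ball is the polytrope $B=\sum_{i\in N}[0,e_i]$.
We give $\cK^d$ the Hausdorff metric.
By Blaschke's selection theorem, the bodies contained in a fixed ball form a compact space.

We use two constructions repeatedly.
First, if $X$ is tropically convex, then so are $X+[0,te_i]$ and $X+\R_{\geq0}e_i$.
Indeed, for $s,s'\geq0$ we have $(x+se_i)\oplus(y+s'e_i)=(x\oplus y)+s''e_i$ with $0\leq s''\leq\max(s,s')$.
For polytopes, $\tconv(Y)+[0,te_i]=\tconv(Y\cup(Y+te_i))$.
Second, put
\[
O_i=\{x: x_j\geq x_i\text{ for all }j\in N\}.
\]
Every set $X$ with $X+O_i=X$ is tropically convex, because $x\oplus y\in x+O_i$ whenever $x_i\geq y_i$.

For $J\subseteq N$, let $\R_+^J$ be the cone spanned by the $e_j$ with $j\in J$.
We call a set $X$ \emph{$J$-increasing} if $X+\R_+^J=X$.

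\subsection{The alcoved triangulation}

The hyperplanes $x_i-x_j=c$, for $i\neq j$ in $N$ and $c\in\Z$, divide $\R^d$ into relatively open simplices, which we call \emph{cells} (cf.~\cite{LP}).
Every closed cell is a lattice translate of a simplex
\begin{equation}\label{eq:cell}
\Delta(N_0,\dots,N_r)=\{x: 1\geq x_{N_1}\geq\dots\geq x_{N_r}\geq x_{N_0}=0\}.
\end{equation}
Here $(N_0,\dots,N_r)$ is an ordered partition of $N$ with $0\in N_0$, and $x$ takes the constant value $x_{N_a}$ on the \emph{block} $N_a$.
A closed cell is the tropical convex hull of its vertices.

A \emph{subcomplex} is a possibly infinite union of closed cells.
A non-empty bounded tropically convex subcomplex is a tropical polytope, and we call it \emph{integral}.
A tropical polytope $P$ is \emph{rational} if $mP$ is integral for some integer $m\geq1$.

\begin{definition}[Carrier]
The \emph{carrier} $C(X)$ of $X\subseteq\R^d$ is the union of the closures of all cells that meet~$X$.
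\end{definition}

A point $y$ lies in the closure of the cell of $x$ if and only if
\begin{equation}\label{eq:closure}
x_i-x_j\leq c\ \Longrightarrow\ y_i-y_j\leq c\qquad\text{for all }i,j\in N,\ c\in\Z.
\end{equation}
Hence a cell $F$ belongs to $C(X)$ exactly if $X$ meets its \emph{open star}
\[
\st(F)=\{x: x_i-x_j>\lceil y_i-y_j\rceil-1\text{ for all }i\neq j\},\qquad y\in F.
\]
This is the interior of a $d$-dimensional polytrope, and it lies in $y+B$.

\begin{lemma}\label{lem:carrier}
Let $X\subseteq\R^d$ and $J\subseteq N$.
\begin{enumerate}[i)]
\item If $X$ is a subcomplex, then so are $\tconv(X)$ and $X+\R_+^J$.
\item If $X$ is $J$-increasing, then so is $C(X)$.
\item Every $K\in\cK^d$ is a limit of rational tropical polytopes containing it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cG$ be the set of non-decreasing maps $g\colon\R\to\R$ with $g(t+1)=g(t)+1$, acting coordinatewise on $\R^N$.
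Condition~\eqref{eq:closure} says that $y=g(x)$ for some $g\in\cG$.
So $X$ is a subcomplex if and only if $\widehat X$ is $\cG$-invariant.

i): We have $g(x\oplus y)=g(x)\oplus g(y)$ and $g(x+\R_+^J)\subseteq g(x)+\R_+^J$.

ii): Let $y=g(x)$ with $x\in\widehat X$, and let $j\in J$.
In the discrete set $E=\bigcup_i(x_i+\Z)$, let $\tau\geq x_j$ be the largest element with $g(\tau)=y_j$, and let $\tau'$ be its successor.
Obtain $x'\in\widehat X$ by raising $x_j$ to a value in $(\tau,\tau')$.
For small $t>0$, there is a $g'\in\cG$ that agrees with $g$ on $E$ and satisfies $g'(x_j')=y_j+t$.
Thus $y+te_j=g'(x')\in C(X)$ for small $t>0$.
As $C(X)$ is closed, this extends to all $t\geq0$.

iii): The polytope $\frac1m\tconv(C(mK))$ lies between $K$ and $K+\frac1mB$.
\end{proof}

\subsection{Valuations}

A \emph{valuation} on $\cK^d$ or on $\cP^d$ is a complex-valued function that satisfies~\eqref{eq:valuation} whenever the four sets belong to the family.
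We put $\varphi(\emptyset)=0$.

\begin{definition}[Covariant valuations]
For $w\in\C^d$, a valuation $\varphi$ is \emph{$w$-covariant} if $\varphi(K+v)=e^{\ip wv}\varphi(K)$ for all $v\in\R^d$, where $\ip wv=\sum_{i=1}^dw_iv_i$.
We denote the space of continuous $w$-covariant valuations on $\cK^d$ by $\Val^w$, and we put $\Val=\Val^0$.
\end{definition}

Let $\cC$ be the space of finite linear combinations of indicator functions $1_F$ of cells.
The next lemma allows us to evaluate a valuation on such functions.

\begin{lemma}\label{lem:additive}
Let $\varphi$ be a valuation on $\cP^d$ and let $m\geq1$ be an integer.
There is a unique linear functional $\varphi_m$ on $\cC$ with $\varphi_m(1_P)=\varphi(\frac1mP)$ for all integral~$P$.
If $\varphi$ is $w$-covariant, then translating $f\in\cC$ by $z\in\Z^d$ multiplies $\varphi_m(f)$ by~$e^{\ip wz/m}$.
\end{lemma}

\begin{proof}
The indicator functions of the closed cells form a basis of $\cC$.
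This defines $\varphi_m$ and gives the last claim.
For a general integral $P$, we use induction on its number of cells.
If a hyperplane $x_i-x_j=c$ with $c\in\Z$ has points of $P$ strictly on both sides, we cut $P$ along it and apply~\eqref{eq:valuation}.
Otherwise $P$ lies in one closed cell.
It is then the tropical convex hull of some vertices of that cell, and hence a closed cell itself.
\end{proof}

\section{The volume tensor}\label{sec:tensor}

\subsection{Greatest lifts of coordinate projections}

Let $K\in\cK^d$ and $I\subseteq[d]$, and let $\pi_I\colon\R^d\to\R^I$ be the coordinate projection.
For $u\in\pi_IK$, the fiber $K\cap\pi_I^{-1}(u)$ is compact and closed under $\oplus$.
So it has a greatest point, which we denote by $s_I^K(u)$.
For $I=\emptyset$ this is the tropical barycenter of~$K$.
We will see below that $s_I^K$ is Lipschitz.

We record its derivatives in the commutative graded algebra
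\[
\cA=\bigoplus_{k=0}^d\cA_k,\qquad\cA_k=\textstyle\bigwedge^k\C^d\otimes\bigwedge^k\C^d,
\]
with product $(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')$.
Let $\deg\colon\cA\to\C$ be the linear map that vanishes on $\cA_k$ for $k<d$ and satisfies $\deg\prod_{i=1}^d(e_i\otimes a_i)=\det(a_1,\dots,a_d)$.

\begin{definition}[Volume tensor]
For $K\in\cK^d$ and $w\in\C^d$, we define
\[
\Phi^w(K)=\sum_{I\subseteq[d]}\ \int_{\pi_IK}e^{\ip w{s_I^K(u)}}\prod_{i\in I}\big(e_i\otimes\partial_is_I^K(u)\big)\,du\ \in\ \cA,
\]
where $\R^\emptyset$ is a point of measure one.
We write $\Phi_k^w$ for the component in $\cA_k$, and we drop the superscript if $w=0$.
\end{definition}

In coordinates, $\Phi^w$ consists of the $\binom{2d}d$ functionals
\[
\Phi^w_{I,I'}(K)=\int_{\pi_IK}e^{\ip w{s_I^K(u)}}\det\big(\partial_i(s_I^K)_j(u)\big)_{i\in I,\,j\in I'}\,du,
\]
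where $I,I'\subseteq[d]$ and $|I|=|I'|$.
For instance, $\Phi_{I,I}(K)$ is the volume of $\pi_IK$, and $\Phi^w_{[d],[d]}(K)=\int_Ke^{\ip wx}dx$.
A change of variables gives
\begin{equation}\label{eq:scaling}
\Phi_k^w(\lambda K)=\lambda^k\,\Phi_k^{\lambda w}(K)\qquad\text{for }\lambda>0.
\end{equation}

\begin{proposition}\label{prop:tensor}
The functionals $\Phi^w_{I,I'}$ are well defined and belong to $\Val^w$.
\end{proposition}

\begin{proof}
We extend $s_I^K$ by a variant of the tropical projector of~\cite{CGQ}.
For $u\in\R^{I\cup\{0\}}$, let $\sigma^K(u)$ be the greatest $x\in\widehat K$ with $x_j\leq u_j$ for all $j\in I\cup\{0\}$.
The map $\sigma^K$ preserves the order and commutes with adding multiples of $\one$.
It is therefore non-expansive in the maximum norm.
Setting $u_0=0$ and passing to the quotient, we obtain an extension of $s_I^K$ to $\R^I$ whose Lipschitz constant is bounded independently of~$K$.

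If $u\notin\pi_IK$, then one of the constraints $x_j\leq u_j$ is slack at $\sigma^K(u)$, and a small decrease of $u_j$ does not change $\sigma^K(u)$.
So the derivative of the extension at $u$, where it exists, has rank less than $|I|$.
Consequently, the integral defining $\Phi^w_{I,I'}(K)$ may be taken over any cube containing $\pi_IK$.

\emph{Continuity:}
If $K$ and $L$ have distance at most $\eps$, then every $x\in\widehat K$ admits a $y\in\widehat L$ with $x-\eps\one\leq y\leq x$, and vice versa.
Hence $\|\sigma^K-\sigma^L\|_\infty\leq\eps$.
Now we apply the weak continuity of minors~\cite[Ch.~8]{Dacorogna}: if maps with a common Lipschitz constant converge uniformly on a cube, then the minors of their Jacobians converge weakly in $L^2$ to those of the limit.

\emph{Valuation:}
Let $K,L,K\cup L\in\cK^d$ and $u\in\pi_IK\cap\pi_IL$.
Put $p=s_I^K(u)$ and $q=s_I^L(u)$.
One of them is $s_I^{K\cup L}(u)$, say $p\geq q$.
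The path $q\oplus(p-t\one)$, $t\geq0$, runs from $p$ to $q$ in the fiber of $K\cup L$ over $u$.
Its points other than $q$ are greater than $q$, so they lie in~$K$.
As $K$ is closed, we get $q\in K$, and thus $q=s_I^{K\cap L}(u)$.

It follows that $\pi_I(K\cap L)=\pi_IK\cap\pi_IL$, and that on this set the pairs $(s_I^{K\cup L},s_I^{K\cap L})$ and $(s_I^K,s_I^L)$ agree pointwise up to order.
On the rest of $\pi_I(K\cup L)$, only one of $s_I^K,s_I^L$ contributes, and it equals $s_I^{K\cup L}$.
Two Lipschitz maps have the same derivative almost everywhere on the set where they agree.
This proves~\eqref{eq:valuation}.

Covariance follows from $s_I^{K+v}(u+\pi_Iv)=s_I^K(u)+v$.
\end{proof}

\subsection{First properties of the volume tensor}

\begin{example}\label{ex:simplex}
For the closed cell $\Delta=\Delta(N_0,\dots,N_r)$ we have
\begin{equation}\label{eq:simplex}
\Phi_k(\Delta)=\frac{M^k}{(k!)^2},\qquad\text{where}\quad M=\sum_{0\leq a\leq c\leq r}e_{N_a}\otimes e_{N_c}.
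\end{equation}
To see this, put $f_i=e_{N_a\cup\dots\cup N_r}$ for $i\in N_a$.
Then $f_i=0$ for $i\in N_0$, and $M=\sum_{i=1}^de_i\otimes f_i$.
Let $|I|=k$.
If the elements of $I$ lie in distinct blocks other than $N_0$, then $\pi_I\Delta$ has volume $1/k!$.
Listing them as $i_1,\dots,i_k$ in the order of their blocks, the partial derivatives of $s_I^\Delta$ are $f_{i_1}-f_{i_2},\dots,f_{i_{k-1}}-f_{i_k},f_{i_k}$.
So $I$ contributes $\frac1{k!}\prod_{i\in I}(e_i\otimes f_i)$.
For every other $I$, both this product and the volume of $\pi_I\Delta$ vanish.
Summing over $I$ gives~\eqref{eq:simplex}.
\end{example}

Although the definition singles out the index $0$, the tensor $\Phi$ respects the diagonal action of the full group $\Sym_N$ on $\cA$.

\begin{proposition}\label{prop:properties}\
\begin{enumerate}[i)]
\item \emph{(Equivariance):} $\Phi(gK)=g\,\Phi(K)$ for all $g\in\Sym_N$ and $K\in\cK^d$.
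\item \emph{(Independence):} For each $w$, the $\Phi^w_{I,I'}$ are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
i): The vertices of the cell~\eqref{eq:cell} form a closed polygon with steps $e_{N_1},\dots,e_{N_r},e_{N_0}$.
So its image under $g$ is a translate of the cell given by a cyclic rotation of $(gN_0,\dots,gN_r)$.
Since $\sum_ae_{N_a}=0$, the tensor $M$ in~\eqref{eq:simplex} does not change under cyclic rotations of the blocks.
This proves the claim for closed cells.
It extends to rational polytopes by Lemma~\ref{lem:additive} and~\eqref{eq:scaling}, and to $\cK^d$ by continuity.

ii): For $w=0$, we show that the values of $\Phi$ span $\cA$.
Their span is graded by~\eqref{eq:scaling}.
For bodies on disjoint sets of coordinates, Fubini's theorem gives $\Phi(K\times L)=\Phi(K)\Phi(L)$.
In $\R^{\{i\}}$, a point has $\Phi=1$, and the unit interval has $\Phi_1=e_i\otimes e_i$.
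In $\R^{\{i,j\}}$, the values of $\Phi_1$ on the triangle $1\geq x_i\geq x_j\geq0$ and on the unit square differ by $e_i\otimes e_j$.
Given $I$ and $I'$, match $I\setminus I'$ with $I'\setminus I$.
The product of the $e_i\otimes e_j$ over the matched pairs and of the $e_i\otimes e_i$ over $i\in I\cap I'$ lies in the span.
Up to sign, it is the basis vector of $\cA$ indexed by $(I,I')$.

For general $w$, suppose that $\sum_k\ell_k\circ\Phi_k^w=0$ with $\ell_k\in\cA_k^*$ not all zero.
Let $k$ be minimal with $\ell_k\neq0$.
Evaluating at $\lambda K$, dividing by $\lambda^k$, and letting $\lambda\to0$ gives $\ell_k\circ\Phi_k=0$, a contradiction.
\end{proof}

\section{A tropical kinematic formula}\label{sec:kinematic}

The set $K-L$ consists of the translations $x$ for which $x+L$ meets $K$.
It is in general not tropically convex.
Nevertheless, its volume only depends on the two volume tensors.

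\begin{theorem}[Translative kinematic formula]\label{thm:kinematic}
For all $K,L\in\cK^d$ and $w\in\C^d$, we have
\[
\int_{K-L}e^{\ip wx}\,dx=\deg\big(\Phi^w(K)\,\Phi^{-w}(L)\big).
\]
\end{theorem}

\begin{proof}
If we approximate $K$ and $L$ from outside as in Lemma~\ref{lem:carrier}~iii), then the indicator functions of the difference sets converge pointwise to $1_{K-L}$.
By Proposition~\ref{prop:tensor} and~\eqref{eq:scaling}, we may thus assume that $K$ and $L$ are integral.
We expand the right hand side into a sum over pairs of cells, and then show that the non-zero terms tile $K-L$.

\emph{Free sets.}
Call a non-empty $S\subseteq[d]$ \emph{free} at $p\in K$ if $p+\eps e_S\in K$ for all small $\eps>0$.
Unions of free sets are free.
If $p'\in K$ satisfies $p'\geq p$ and $p'\neq p$, then the set of coordinates where $p'-p$ is largest is free at $p$, as the points $p\oplus(p'-t\one)$ show.
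Therefore $p$ lies in the image $T_I(K)$ of $\pi_IK$ under $s_I^K$ if and only if every free set at $p$ meets~$I$.

As $K$ is a subcomplex, this condition only depends on the cell $F$ of~$p$.
The $\dim F$ blocks of $F$ that do not contain $0$ are free.
So $F\subseteq T_I(K)$ implies $\dim F\leq|I|$.
In the case of equality, each block of $F$ contains exactly one element of $I\cup\{0\}$.
Then $\pi_IF$ is open in $\R^I$, and on this set $\partial_is_I^K=e_{F(i)}$, where $F(i)$ denotes the block containing~$i$.

\emph{Expansion.}
Write $I^c=[d]\setminus I$.
Call $(I,F,G)$ \emph{admissible} if $F\subseteq T_I(K)$ and $G\subseteq T_{I^c}(L)$ are cells of dimensions $|I|$ and $|I^c|$.
Let $A$ be the $d\times d$ matrix whose $i$th column is $e_{F(i)}$ for $i\in I$, and $e_{G(i)}$ for $i\in I^c$.
The right hand side of the theorem equals
\[
\sum_{(I,F,G)\text{ admissible}}\det(A)\int_{\pi_IF\times\pi_{I^c}G}e^{\ip w{s_I^K(u)-s_{I^c}^L(v)}}\,du\,dv.
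\]
Define a map $\rho\colon[d]\to N$ as follows.
For $i\in I^c$, let $\rho(i)$ be the element of $I\cup\{0\}$ in $F(i)$.
For $i\in I$, let $\rho(i)$ be the element of $I^c\cup\{0\}$ in $G(i)$.
Then $A=\mathrm{Id}+\Pi$, where $\Pi_{ij}=1$ if $j=\rho(i)$, and $\Pi_{ij}=0$ otherwise.

A cycle of $\rho$ alternates between $I$ and $I^c$, so it has even length.
If there is a cycle, then $-1$ is an eigenvalue of $\Pi$, and $\det A=0$.
If there is none, then $\Pi$ is nilpotent, and $\det A=1$.
In the latter case we call the triple \emph{acyclic}.
The map $(u,v)\mapsto s_I^K(u)-s_{I^c}^L(v)$ is then affine with determinant $\pm1$.
So our sum equals
\[
\sum_{(I,F,G)\text{ acyclic}}\ \int_{F-G}e^{\ip wx}\,dx.
\]

\emph{The sets $F-G$ of acyclic triples are disjoint.}
Let $x=p-q$ with $p\in F$ and $q\in G$.
We claim that $p$ is the greatest point of $K\cap(x+L)$.
Otherwise some $S$ is free both at $p\in K$ and at $q\in L$.
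For small $\eps>0$, we have
\[
p+\eps e_S\ \leq\ s_I^K\big(\pi_I(p+\eps e_S)\big)\ =\ p+\eps\sum_{j\in S\cap I}e_{F(j)}.
\]
Hence $\rho(i)\in S$ for all $i\in S\cap I^c$.
The same argument in $L$ applies to $i\in S\cap I$.
So $\rho$ maps $S$ into itself and has a cycle, a contradiction.

Thus $x$ determines $p$, $q$, $F$, and $G$.
It remains to recover $I$.
The columns of $A$ correspond to the blocks of $F$ and of $G$ that avoid~$0$.
Any admissible choice of $I$ for these two cells matches each $i\in[d]$ with one such block containing $i$, where $I$ is the set of indices matched to blocks of~$F$.
Such a matching is a non-zero term in the Leibniz expansion of $\det A$.
Since $A$ is triangular after reordering the indices, there is only one.

\emph{They cover almost all of $K-L$.}
Let $x\in K-L$ avoid the finitely many differences of a cell of $K$ and a cell of $L$ that have dimension less than~$d$.
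Let $p$ be the greatest point of $K\cap(x+L)$, and let $q=p-x$.
No set is free both at $p\in K$ and at $q\in L$.

We construct $I$ greedily, starting from $R=[d]$.
While $R\neq\emptyset$, let $R_p$ and $R_q$ be the unions of the subsets of $R$ that are free at $p$ and at $q$, respectively.
They cannot both equal $R$.
Remove from $R$ either an element of $R\setminus R_q$, assigning it to $I$, or an element of $R\setminus R_p$, assigning it to $I^c$.
If $S$ is free at $p$, then the first element of $S$ to be removed lies in $R_p$ at that moment, so it is assigned to $I$.
Hence $p\in T_I(K)$, and likewise $q\in T_{I^c}(L)$.

The cells $F\ni p$ and $G\ni q$ have dimensions at most $|I|$ and $|I^c|$, while $F-G$ has dimension $d$.
So $(I,F,G)$ is admissible and $\det A\neq0$, which means that the triple is acyclic.
\end{proof}

\section{Classification of continuous valuations}\label{sec:classification}

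In Sections~\ref{sec:negligible} and~\ref{sec:rounding}, we fix a $w$-covariant valuation $\varphi$ on $\cP^d$ with the property that
\begin{equation}\label{eq:uniform}
\varphi\text{ is uniformly continuous on }\{P\in\cP^d:P\subseteq RB\}\text{ for every }R>0.
\end{equation}
By compactness, the restriction of any element of $\Val^w$ satisfies~\eqref{eq:uniform}.

\subsection{Negligible functions}\label{sec:negligible}

For $J\subseteq N$, let $\cM_J$ be the linear span of the indicator functions of the $J$-increasing subcomplexes.
This space contains the constants and is closed under products.
The following lemma is the main use of continuity.
Its proof realizes many translates of one function as the difference of two tropical polytopes that are close to each other.

\begin{lemma}\label{lem:negligible}
Let $\emptyset\neq J\subsetneq N$, and let $f\in\cM_J$ have bounded support.
Then
\[
\varphi_m(f)=o\big(m^{1-|J|}\big)\qquad\text{as }m\to\infty.
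\]
\end{lemma}

\begin{proof}
Fix $i_0\notin J$.
After a lattice translation, $f$ is supported in a half-open cube
\[
W=\{x: 0\leq x_j-x_{i_0}<R\text{ for all }j\neq i_0\},\qquad R\in\Z_{>0}.
\]
So $f$ is a linear combination of functions $1_{U\cap W}$, where $U$ is a $J$-increasing subcomplex.
Without changing $U\cap W$, we may replace $U$ by the union of the sets $\Delta+\R_+^J$, where $\Delta$ runs over the closed cells in $U\cap\overline W$.
These sets and their intersections are tropically convex $J$-increasing subcomplexes, by Lemma~\ref{lem:carrier}~i).
By inclusion-exclusion, it suffices to treat $f=1_{U\cap W}\neq0$ with $U$ tropically convex.
Put $P=U\cap\overline W$.

For a fixed $\delta>0$, let
\[
Z=\Big\{v\in(3R\Z)^N:\ v_i=0\text{ for }i\notin J,\quad\sum_{j\in J}v_j=0,\quad\max_j|v_j|\leq\delta m\Big\}.
\]
We choose $\delta$ so small that $\operatorname{Re}e^{\ip wv/m}\geq\frac12$ on $Z$ for all $m$.
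We have $|Z|\geq c\,m^{|J|-1}$ for some constant $c>0$.
The translates of $W$ by $Z$ are separated in the following sense:
\begin{equation}\label{eq:separated}
(\overline W+v'+O_i)\cap(\overline W+v)=\emptyset\qquad\text{for }v\neq v'\text{ in }Z\text{ and }i\notin J.
\end{equation}
Indeed, there is a $j\in J$ with $v_j\leq v_j'-3R$.
The function $x_j-x_i$ is at least $v_j'-R$ on the first set and at most $v_j+R$ on the second.

Now consider
\[
P'=\tconv\Big(\bigcup_{v\in Z}(P+v)\Big)\qquad\text{and}\qquad P''=P'\setminus\bigcup_{v\in Z}(W+v).
\]
The polytope $P'$ is integral, and we claim that
\begin{equation}\label{eq:window}
P'\cap(\overline W+v)=P+v\qquad\text{for all }v\in Z.
\end{equation}
Let $z\in\R^N$ represent a point on the left.
Then $z=\bigoplus_{v'}(p^{v'}+v')$, where $v'$ runs over a subset of $Z$ and $p^{v'}\in\widehat P$.
Let $i\notin J$, and let $v'$ attain the maximum in coordinate~$i$.
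Then $z\in p^{v'}+v'+O_i$, and so $v'=v$ by~\eqref{eq:separated}.
Hence $z\geq p^v+v$, with equality outside of $J$.
Since $U$ is $J$-increasing, we get $z\in U+v$, which proves~\eqref{eq:window}.

Next, $P'$ lies in the tropically convex set $\bigcup_v(v+O_{i_0})$.
Together with~\eqref{eq:separated}, this gives
\[
P''=P'\cap\bigcup_{v\in Z}\big(v+(O_{i_0}\setminus W)\big).
\]
The union on the right is a subcomplex and is stable under adding $O_{i_0}$.
So $P''$ is a tropically convex subcomplex.
A point of $P'\setminus P''$ lies in $(U\cap W)+v$ for some~$v$.
Raising one of its coordinates in $J$ by at most $R$, we reach a point of $(P\setminus W)+v\subseteq P''$.
Thus $P''$ is an integral polytope at Hausdorff distance at most $R$ from $P'$.

The polytopes $\frac1mP'$ stay in a fixed ball.
By Lemma~\ref{lem:additive}, \eqref{eq:window}, and~\eqref{eq:uniform}, we conclude that
\[
\varphi_m(f)\sum_{v\in Z}e^{\ip wv/m}=\varphi\big(\tfrac1mP'\big)-\varphi\big(\tfrac1mP''\big)\longrightarrow0.
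\]
The sum has absolute value at least $\frac c2m^{|J|-1}$.
\end{proof}

\subsection{Rounding polytropes}\label{sec:rounding}

We now cut the error made by passing to the carrier into pieces to which Lemma~\ref{lem:negligible} applies.
Along a face of dimension $k$ there are $O(m^k)$ pieces, and each contributes $o(m^{-k})$.

\begin{proposition}\label{prop:rounding}
Let $Q$ be a rational $d$-dimensional polytrope that is simple as a classical polytope.
Let $m\to\infty$ through integers for which $mQ$ is integral.
Then
\[
\varphi_m\big(1_{C(mQ+t)}\big)\longrightarrow\varphi(Q),\qquad\text{uniformly for }t\in[0,1]^d.
\]
\end{proposition}

\begin{proof}
Put $D=1_{C(mQ+t)}-1_{mQ}$.
We have to show that $\varphi_m(D)\to0$.
Since $t\in B$, the value of $1_{C(X+t)}$ at a point $x$ depends on $X$ only through $X\cap(x+2B)$.
In particular, $D$ is supported within distance $2$ of the boundary of~$mQ$.

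Let $Q_1,\dots,Q_s$ be the facets of $Q$, with inequalities $x_{i(a)}-x_{l(a)}\leq h_a$.
An \emph{$i$-cube} is a lattice translate of $\{x:0\leq x_j-x_i<1\text{ for all }j\neq i\}$.
The $i$-cubes tile $\R^d$, and they have volume one and diameter at most~$2$.
Their indicator functions are products of differences of indicator functions of halfspaces $x_j-x_i\geq c$, with $c\in\Z$.
So they lie in $\cM_J$ whenever $i\notin J$.

Let $X_a\subseteq mQ_a+4B$ be the union of the $i(a)$-cubes that meet $mQ_a+2B$.
These sets cover the support of $D$.
Therefore $D$ is the sum of the \emph{pieces}
\[
f_{a,W}=D\cdot1_W\cdot\prod_{a'<a}\big(1-1_{X_{a'}}\big),
\]
where $1\leq a\leq s$, and $W$ runs over the $i(a)$-cubes in $X_a$.

Fix a piece, and choose $p\in mQ_a$ with $W\subseteq p+4B$.
Let
\[
\Gamma=\{a': mQ_{a'}\cap(p+8B)\neq\emptyset\}\qquad\text{and}\qquad J=N\setminus\{i(a'):a'\in\Gamma\}.
\]
We have $a\in\Gamma$, and so $J\neq N$.
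Let $U$ be the polyhedron defined by the inequalities of $mQ$ with index in $\Gamma$.
It is a $J$-increasing subcomplex.
It agrees with $mQ$ on $p+8B$, since a segment in this ball that starts at $p$ can leave $mQ$ only by violating an inequality with index in~$\Gamma$.
Hence $D=1_{C(U+t)}-1_U$ on $W$.
Moreover, $X_{a'}\cap W=\emptyset$ for $a'\notin\Gamma$.
By Lemma~\ref{lem:carrier}~ii), we obtain $f_{a,W}\in\cM_J$.

For large $m$, compactness shows that the facets indexed by $\Gamma$ have a common point.
As $Q$ is simple, their normals are linearly independent.
In particular,
\[
|J|-1\ \geq\ d-|\Gamma|\ \geq\ 0.
\]
The cubes $W$ with given $a$ and $\Gamma$ lie in $mQ+4B$, within bounded distance of $|\Gamma|$ hyperplanes with independent normals.
Comparing volumes, we see that their number is $O(m^{d-|\Gamma|})$.

Finally, a piece is supported in one $i$-cube, is constant on cells, and takes values in $\{0,\pm1\}$.
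So, up to lattice translations, only finitely many pairs $(f_{a,W},J)$ occur as $m$ and $t$ vary.
The translations have length $O(m)$, and hence they change $\varphi_m$ by bounded factors.
Lemma~\ref{lem:negligible} now gives $\varphi_m(f_{a,W})=o(m^{|\Gamma|-d})$, uniformly in $W$ and~$t$.
Summing over all pieces finishes the proof.
\end{proof}

\subsection{The classification theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $w\in\C^d$.
\begin{enumerate}[i)]
\item \emph{(Basis):} The map $\ell\mapsto\ell\circ\Phi^w$ is an isomorphism from $\cA^*$ to $\Val^w$. In particular, $\dim\Val^w=\binom{2d}d$.
\item \emph{(Tropical McMullen conjecture):} The space $\Val^w$ is spanned by the valuations $K\mapsto\int_{K-L}e^{\ip wx}dx$, where $L$ is a polytrope.
\item \emph{(Grading):} We have $\Val=\bigoplus_{k=0}^d\Val_k$, and $\Val_k\cong\cA_k^*$ as representations of $\Sym_N$.
\item \emph{(Extension):} Every $w$-covariant valuation on $\cP^d$ that satisfies~\eqref{eq:uniform} is the restriction of an element of $\Val^w$.
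\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be the span of the functionals in~ii).
By Theorem~\ref{thm:kinematic}, it is contained in the span of the $\Phi^w_{I,I'}$.
So $E$ is a finite-dimensional subspace of $\Val^w$.
Let $\varphi$ be as in~iv).
We show that $\varphi$ agrees on $\cP^d$ with an element of~$E$.

Let $F_1,\dots,F_n$ represent the cells modulo $\Z^d$, and let the polytrope $L_a$ be the closure of $\st(F_a)$.
Let $Q$ be as in Proposition~\ref{prop:rounding}.
The cell $F_a+z$ belongs to $C(mQ+t)$ if and only if $z-t\in mQ-\st(F_a)$.
Hence
\[
e^{-\ip wt/m}\,\varphi_m\big(1_{C(mQ+t)}\big)=\sum_{a=1}^n\varphi_m(1_{F_a})\sum_{\substack{z\in\Z^d\\ z-t\,\in\,mQ-\st(F_a)}}e^{\ip w{z-t}/m}.
\]
We integrate over $t\in[0,1)^d$.
The convex set $mQ-\st(F_a)$ differs from its closure by a null set.
So the right hand side becomes $\psi_m(Q)$, where
\[
\psi_m(K)=m^d\sum_{a=1}^n\varphi_m(1_{F_a})\int_{K-\frac1mL_a}e^{\ip wx}\,dx.
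\]
The functional $\psi_m$ belongs to $E$ and does not depend on $Q$.
If $m$ runs through the factorials, then Proposition~\ref{prop:rounding} gives $\psi_m(Q)\to\varphi(Q)$ for every such~$Q$.

A finite-dimensional space of functions on a set is closed under pointwise limits.
Thus some $\psi\in E$ agrees with $\varphi$ on all simple rational $d$-dimensional polytropes.
Every polytrope is a limit of these, as one sees by generically increasing the right hand sides of its inequalities.
So $\varphi=\psi$ on all polytropes.
By Lemma~\ref{lem:additive}, they agree on all rational tropical polytopes, and by Lemma~\ref{lem:carrier}~iii), on~$\cP^d$.

This proves~iv).
As $\cP^d$ is dense in $\cK^d$, it also proves that $\Val^w=E$, which is~ii).
Parts~i) and~iii) now follow from Proposition~\ref{prop:properties} and~\eqref{eq:scaling}.
\end{proof}

\subsection{Varying the hypotheses}

A real-valued valuation is \emph{monotone} if $\varphi(K)\leq\varphi(L)$ whenever $\emptyset\neq K\subseteq L$.
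As in McMullen's classical theorem~\cite{McMullen}, monotonicity implies continuity.

\begin{proposition}\label{prop:monotone}
Every monotone translation invariant valuation on $\cP^d$ or on $\cK^d$ agrees with an element of $\Val$.
\end{proposition}

\begin{proof}
Every line in direction $e_i$ meets a tropically convex set $K$ in an interval.
So $K+[0,s]e_i$ and $K+[s,s+t]e_i$ have union $K+[0,s+t]e_i$ and intersection $K+se_i$.
Thus $t\mapsto\varphi(K+[0,t]e_i)-\varphi(K)$ is additive and monotone on $\R_{\geq0}$, and hence linear.
Applying this to each $i\in N$, we find that $\varphi(K+tB)$ is a polynomial in $t\geq0$ of degree at most $d+1$.

For $K\subseteq RB$ and $t\in[0,1]$, its values lie between $\varphi(\{0\})$ and $\varphi((R+1)B)$.
So it is Lipschitz on $[0,1]$, with a constant $c$ that does not depend on~$K$.
If $K,L\subseteq RB$ have distance $\eps\leq1$, then $\varphi(L)\leq\varphi(K+\eps B)\leq\varphi(K)+c\eps$, and symmetrically.
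Therefore Theorem~\ref{thm:main} applies.
\end{proof}

Since we allowed complex $w$, Fourier analysis removes the covariance assumption altogether.

\begin{theorem}\label{thm:density}
Let $\varphi$ be any continuous valuation on $\cK^d$, and let $R>0$.
On the bodies contained in $RB$, it is a uniform limit of finite linear combinations of the valuations $\Phi^w_{I,I'}$ with $w\in\sqrt{-1}\,\R^d$.
\end{theorem}

\begin{proof}
Define the valuation $\varphi'(K)=\int_R^{R+1}\varphi(K\cap rB)\,dr$.
For a fixed $K$, the distance from a rational point to $K\cap rB$ is monotone in~$r$.
So, for all but countably many $r$, the set $K\cap rB$ is the closure of $K\cap\operatorname{int}(rB)$.
For these $r$, the convergence $K_n\to K$ implies that $K_n\cap rB\to K\cap rB$, or that both sets are eventually empty.
By dominated convergence, $\varphi'$ is continuous.
It agrees with $\varphi$ on the bodies in $RB$, and it vanishes on those that miss $(R+1)B$.

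For $T>2R+1$, the locally finite sum $\varphi''(K)=\sum_{z\in\Z^d}\varphi'(K+Tz)$ is again a continuous valuation that agrees with $\varphi$ on the bodies in $RB$.
The functions $v\mapsto\varphi''(K+v)$, for $K\subseteq RB$, are periodic, uniformly bounded, and uniformly equicontinuous.
So their Fej\'er means at $v=0$ converge to $\varphi(K)$, uniformly in~$K$.
As a function of $K$, the Fourier coefficient with index $\nu\in\Z^d$ lies in $\Val^w$ for $w=2\pi\sqrt{-1}\,\nu/T$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Tropical intrinsic volumes}\label{sec:intrinsic}

\subsection{A tropical Hadwiger theorem}

For $\emptyset\neq J\subseteq N$, let $p_J$ be the coordinate projection from $\R^N/\R\one$ to $\R^J/\R\one$.
We normalize the volume on the target so that the lattice $\Z^J/\Z\one$ has covolume one.

\begin{definition}[Tropical intrinsic volumes]
For $0\leq k\leq d$, the \emph{$k$th tropical intrinsic volume} of $K\in\cK^d$ is
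\[
V_k(K)=\sum_{J\subseteq N,\ |J|=k+1}\vol(p_JK).
\]
\end{definition}

Thus $V_0=d+1$ and $V_d=\vol$.
Each summand arises from some $\Phi_{I,I}$ by permuting coordinates, so $V_k$ is a non-zero monotone element of $\Val_k$.
These functionals are additive in the ordinary sense, and they differ from the idempotent barycentric $i$-volumes of~\cite{LS}.

\begin{theorem}[Tropical Hadwiger theorem]\label{thm:hadwiger}\
\begin{enumerate}[i)]
\item The functionals $V_0,\dots,V_d$ form a basis of the continuous valuations on $\cK^d$ that are invariant under translations and under $\Sym_N$.
\item A valuation on $\cP^d$ with these invariances is monotone if and only if it equals $\sum_{k=0}^dc_kV_k$ with $c_0\in\R$ and $c_1,\dots,c_d\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
i): The group $\Sym_N$ acts on $\C^d$ by its standard representation, whose exterior powers are irreducible~\cite[Prop.~3.12]{FH} and self-dual.
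By Schur's lemma and Theorem~\ref{thm:main}~iii), the invariants in $\Val_k$ form a line.

ii): By Proposition~\ref{prop:monotone} and part~i), a monotone $\varphi$ has the form $\sum_kc_kV_k$, with real coefficients.
For a closed cell $\Delta$ of dimension $k\geq1$, the function $\varphi(\lambda\Delta)=c_kV_k(\Delta)\lambda^k+O(\lambda^{k-1})$ is bounded below by $\varphi(\{0\})$ as $\lambda\to\infty$.
As $V_k(\Delta)>0$, this forces $c_k\geq0$.
The converse is clear.
\end{proof}

\begin{corollary}
For all $K,L\in\cK^d$ and $t\geq0$, the following hold.
\begin{enumerate}[i)]
\item \emph{(Steiner formula):}
\[
\vol(K+tB)=\sum_{k=0}^dV_k(K)\,t^{d-k}.
\]
\item \emph{(Principal kinematic formula):}
\[
\frac1{(d+1)!}\sum_{g\in\Sym_N}\vol\{x:K\cap(x+gL)\neq\emptyset\}=\sum_{k=0}^d\frac{V_k(K)\,V_{d-k}(L)}{(d+1)\binom dk}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:kinematic}, the left hand side of~ii) is a sum of terms of bidegree $(k,d-k)$, and it belongs to $\Val$ in each argument.
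It is also $\Sym_N$-invariant in each argument.
So it equals $\sum_kc_kV_k(K)V_{d-k}(L)$ for certain constants~$c_k$.

Each $p_JB$ is again a Hilbert ball, and it has volume $|J|$ because it is tiled by $|J|$ unit cubes.
Hence $V_k(B)=(d+1)\binom dk$.
Taking $K=B$ and $L=tB$, and comparing with $\vol(B+tB)=(d+1)(1+t)^d$, we find the constants.
Part~i) is the case $L=tB$.
\end{proof}

\begin{remark}[Ehrhart coefficients]
For an integral polytope $P$, write $\#(nP\cap\Z^d)=\sum_kE_k(P)n^k$, as in~\cite[Sect.~3.1]{LS}.
Comparing values on closed cells shows that $E_d=V_d$ and $E_{d-1}=\frac12V_{d-1}$.
For $1\leq k\leq d-2$, however, $E_k$ is not the restriction of an element of $\Val$.
Such an element would be $k$-homogeneous and $\Sym_N$-invariant, and thus a multiple of~$V_k$.
But on $\Delta(N_0,\dots,N_k)$ we have $E_k=1/k!$, whereas $V_k=|N_0|\cdots|N_k|/k!$ depends on the partition.
\end{remark}

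\subsection{The hard Lefschetz theorem}

Outer parallel bodies have a simple effect on the whole volume tensor.
Put $\Omega=\sum_{i\in N}e_i\otimes e_i\in\cA_1$.

\begin{theorem}
For all $K\in\cK^d$ and $t\geq0$, we have
\[
\Phi(K+tB)=\exp(t\Omega)\,\Phi(K).
\]
The operator given by $(\Lambda\varphi)(K)=\frac d{dt}\big|_{t=0^+}\varphi(K+tB)$ induces isomorphisms
\[
\Lambda^{d-2k}\colon\Val_{d-k}\to\Val_k\qquad\text{for }0\leq k\leq d/2.
\]
\end{theorem}

\begin{proof}
Let $i\in[d]$ and $K'=K+[0,te_i]$.
If $i\notin I$, then $\pi_IK'=\pi_IK$ and $s_I^{K'}=s_I^K+te_i$.
Now let $i\in I$, and put $H=I\setminus\{i\}$.
On $\pi_IK$ we have $s_I^{K'}=s_I^K$.
The rest of $\pi_IK'$ consists of the points $(u,y)$ with $u\in\pi_HK$ and $0<y-s_H^K(u)_i\leq t$.
There, $s_I^{K'}(u,y)$ is the point $s_H^K(u)$ with its $i$th coordinate replaced by~$y$.
So this region contributes $t\,e_i\otimes e_i$ times the summand of $\Phi(K)$ indexed by~$H$.
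Altogether,
\[
\Phi(K+[0,te_i])=(1+t\,e_i\otimes e_i)\,\Phi(K).
\]
By equivariance, this also holds for $i=0$.
As $(e_i\otimes e_i)^2=0$, the first claim follows.

Under the isomorphism $\Val\cong\cA^*$, the operator $\Lambda$ is therefore dual to multiplication by $\Omega$.
Since $\Omega$ is positive definite, $\Omega=\sum_{a=1}^dv_a\otimes v_a$ for a basis $v_1,\dots,v_d$ of $\R^d$.
The assignment $v_a\otimes v_c\mapsto dz_a\wedge d\bar z_c$ identifies $\cA$ with the algebra of constant forms of types $(k,k)$ on $\C^d$, and $\Omega$ with a multiple of the K\"ahler form.
By the linear Lefschetz theorem~\cite[Prop.~1.2.30]{Huybrechts}, the $(d-2k)$th power of this form maps the $(k,k)$-forms bijectively to the $(d-k,d-k)$-forms.
\end{proof}

\section{Characterizations of tropical volume}\label{sec:volume}

We now adopt the symmetries used in~\cite{LS}.
A \emph{tropical rotation} is a permutation of the coordinates in $[d]$, followed by a translation with coordinate sum zero.
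The \emph{tropical dilates} of $K$ are the sets $\lambda\odot K=K+\lambda e_{[d]}$, for $\lambda\in\R$.
The \emph{$d$-trunk} $\Tr_d(P)$ of $P\in\cP^d$ is the closure of its interior.

\subsection{The tropical \texorpdfstring{$b$}{b}-volume}

Let $b\geq2$.
The leading coefficient of the tropical Ehrhart polynomial of~\cite{LS} is the Euclidean volume of the image under $x\mapsto(b^{x_1},\dots,b^{x_d})$.
It thus extends to $\cK^d$ as
\[
\tbvol^b(K)=(\ln b)^d\int_Kb^{x_1+\dots+x_d}\,dx.
\]

\begin{theorem}
Let $\varphi$ be a continuous valuation on $\cK^d$ that is invariant under tropical rotations, satisfies $\varphi(\lambda\odot K)=b^{d\lambda}\varphi(K)$, and vanishes on the tropical polytopes with empty $d$-trunk.
Then $\varphi$ is a multiple of $\tbvol^b$.
\end{theorem}

\begin{proof}
The first two assumptions give $\varphi\in\Val^w$ for $w=(\ln b,\dots,\ln b)$.
Assume that $\varphi\neq0$, write $\varphi=\sum_k\ell_k\circ\Phi_k^w$, and let $k$ be minimal with $\ell_k\neq0$.
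We have to show that $k=d$.
By~\eqref{eq:scaling}, the limit $\psi(K)=\lim_{\eps\to0}\eps^{-k}\varphi(\eps K)$ equals $\ell_k(\Phi_k(K))$.
So $\psi$ is a non-zero element of $\Val_k$ that is invariant under $\Sym_{[d]}$ and vanishes on all closed cells of dimension less than~$d$.
In particular, $k\neq0$.

Suppose that $1\leq k\leq d-1$.
Under $\Sym_{[d]}$, the space $\bigwedge^k\C^d$ is the sum of two non-isomorphic irreducible representations, namely the $k$th and the $(k-1)$st exterior power of the standard one.
So the invariants in $\Val_k$ form a plane.
Split $V_k=V_k'+V_k''$ into the summands with $0\in J$ and those with $0\notin J$.
Both parts are invariant, and on $\Delta(N_0,\dots,N_k)$ they take the values
\[
V_k'=\frac{|N_1|\cdots|N_k|}{k!}\qquad\text{and}\qquad V_k''=(|N_0|-1)\,V_k'.
\]
Both $|N_0|=1$ and $|N_0|=2$ occur.
Hence $V_k'$ and $V_k''$ span the plane, and no non-zero combination of them vanishes on all closed cells of dimension~$k$.
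This is a contradiction.
\end{proof}

\subsection{The tropical barycentric volume}

The \emph{tropical barycentric volume} of $P\in\cP^d$ is
\[
\tbvol(P)=\max_{x\in\Tr_d(P)}(x_1+\dots+x_d)\ \in\ \TT=\R\cup\{-\infty\}.
\]
Five of its properties are established in~\cite[Sect.~4.2]{LS}.
They characterize it, and in this idempotent setting the proof is elementary.

\begin{proposition}
Let $\tau\colon\cP^d\to\TT$ be monotone and invariant under tropical rotations, and let it satisfy~\eqref{eq:valuation} with $\max$ in place of~$+$.
Assume that $\tau(\lambda\odot P)=d\lambda+\tau(P)$, and that $\tau(P)=-\infty$ exactly if $\Tr_d(P)=\emptyset$.
Then $\tau=\gamma+\tbvol$ for some $\gamma\in\R$.
\end{proposition}

\begin{proof}
We have $\tau(P+v)=\tau(P)+\sum_iv_i$.
If we cut $P$ along finitely many hyperplanes $x_i-x_j=c$, then monotonicity and the valuation property show that $\tau(P)$ is the maximum of $\tau$ over the pieces.
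Cutting a cube into congruent cubes, we see that $\gamma=\tau([-r,0]^d)$ is the same for all rational $r>0$.

Every interior point $x$ of $P$ satisfies $x+[-r,0]^d\subseteq P$ for small $r$.
This gives $\tau(P)\geq\gamma+\tbvol(P)$.
For the converse, cut $P=\tconv(Y)$ along the hyperplanes $x_i-x_j=y_i-y_j$, for $y\in Y$.
By~\cite{DS}, $P$ is a union of faces of this arrangement.
So each piece either has empty $d$-trunk or is a $d$-dimensional polytrope.
In the second case it lies in $x+[-r,0]^d$ for large $r$, where $x\in\Tr_d(P)$ is its greatest point.
\end{proof}

Theorem~\ref{thm:hadwiger} describes the monotone valuations that have full symmetry.
Without that symmetry, Proposition~\ref{prop:monotone} turns the problem into a finite-dimensional one, which we leave open.

\begin{question}
For which $\ell\in\cA^*$ is $\ell\circ\Phi$ monotone?
\end{question}

\end{document}
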